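\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
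\newcommand{\Rank}{\operatorname{rank}}
\newcommand{\inv}{^{-1}}
\newcommand{\lie}[1]{{\mathfrak #1}}

\begin{document}

\title[Splitting of rings of invariants]{When does a ring of invariants split off in positive characteristic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A50, 13D45; Secondary 13A35, 14L24, 20G05}
\keywords{ring of invariants, pure subring, solid algebra, null cone, local cohomology, Frobenius}

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field $k$ of characteristic $p>0$, acting linearly on $V$. Hochster, Jeffries, Pandey and Singh determined when $k[V]^G$ is a direct summand of $k[V]$ for the classical representations of the classical groups. We take up the question for arbitrary $V$. For $G$ semisimple, we show that there is no nonzero $k[V]^G$-linear map $k[V]\to k[V]^G$ as soon as $V$ has $\dim G$ nonzero dominant weights. Hence, with finitely many exceptions, the invariants of a complex semisimple group on a module without trivial summands fail to split off modulo every prime. The proof bounds the cohomological dimension of the null cone in terms of the weights of $V$. It rests on the fact that the Borel subgroups destabilizing a given unstable vector form a variety with the mod $p$ cohomology of a point. In every characteristic, we determine exactly when a nonzero linear map exists for $\SL_2$-modules and for tuples of matrices under conjugation.
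\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}

Let $G$ be a connected reductive group over an algebraically closed field $k$ and let $V$ be a $G$-module of dimension $n$. Put $S=k[V]$, $R=S^G$ and $d=\dim R$. In characteristic zero, the Reynolds operator makes $R$ a direct summand of the $R$-module $S$. This is the property used in the theorems of Hochster--Roberts \cite{HR} and Boutot \cite{Boutot}. From now on $k$ has characteristic $p>0$, so that $G$ is linearly reductive only if it is a torus. An $R$-linear retraction $S\to R$ need not be equivariant, however, and one may ask when there is one.

Hochster, Jeffries, Pandey and Singh \cite{HJPS} answered this for the embeddings of determinantal, Pfaffian and Grassmannian rings given by the classical groups. They use the obstruction $H^d_\NN(S)$, where $\NN\subset V$ is the \emph{null cone}, the common zero set of the homogeneous invariants of positive degree. This module is nonzero exactly when $S$ is \emph{solid} over $R$, which means that $\Hom_R(S,R)\neq0$. The same null cones are studied further in \cite{JPSW}, and Batavia, Maithani and Mohana Sundaram \cite{BMS} recently proved vanishing of the obstruction for $\SL_t$ acting on vectors and covectors.

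The arguments of \cite{HJPS,BMS} apply the vanishing theorem of Peskine--Szpiro \cite{PS}, and so they require the components of $\NN$ and certain of their intersections to be Cohen--Macaulay. Nothing of the sort is available for a general module. For several copies of a Lie algebra, $\NN$ need not even be normal \cite{VX}. To our knowledge there has been no result for general $V$, even when $G=\SL_2$.

We settle the question for all but the smallest modules of every semisimple group (Corollary \ref{cor:semisimple}). Weights are counted with multiplicity.

\begin{mainthm}\label{thm:A}
Let $G\neq\{1\}$ be semisimple and suppose that $V$ has at least $\dim G$ nonzero dominant weights. Then $H^d_\NN(S)=0$. Hence $\Hom_R(S,R)=0$, and $R$ is neither a direct summand nor a pure subring of $S$.
\end{mainthm}

There is no hypothesis on $p$, and $V$ need not be completely reducible or lift to characteristic zero. If it does lift, we obtain the following (Theorem \ref{thm:integral}). For the classical groups, the link between \cite{HJPS} and denominators is pointed out by Maithani \cite[\S8]{Maithani}.

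\begin{mainthm}\label{thm:B}
Let $G\neq\{1\}$ be a split semisimple group over $\Z$. For all but finitely many isomorphism classes of $G_\C$-modules without trivial summands, every $\Z$-form $V$ has the following properties at every prime $p$.
\begin{enumerate}
\item In characteristic $p$, the ring $k[V]$ is not solid over $k[V]^G$.
\item The values on $\Z[V]$ of any nonzero $\Q[V]^G$-linear map $\Q[V]\to\Q[V]^G$ have unbounded powers of $p$ in their denominators.
\end{enumerate}
\end{mainthm}

Some exceptions are unavoidable, since $S$ is solid whenever $\codim\NN=d$. We do not classify them for general $G$.

Both theorems come from a vanishing theorem that involves only linear subspaces of the null cone. Let $\lambda$ be a regular dominant real cocharacter. Let $V_{\lambda>0}$ be the sum of the weight spaces on which $\lambda$ is positive, and let $e(\lambda)$ be the dimension of the span of the weights of $V$ that vanish on $\lambda$. Define
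\begin{equation}\label{eq:beta}
\beta(\lambda)=\dim V_{\lambda>0}+e(\lambda)+
\begin{cases}0&\text{if $V_{\lambda>0}$ is $G$-stable,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
We prove the following as Theorem \ref{thm:bound}.

\begin{mainthm}\label{thm:C}
For any connected reductive $G$ and any $V$, we have $H^i_\NN(S)=0$ for $i>n-\min_\lambda\beta(\lambda)$.
\end{mainthm}

This is false in characteristic zero, where $H^d_\NN(S)$ never vanishes. It recovers the full range of non-splitting found in \cite{HJPS} for $\GL_t$ and $\SL_t$, as well as the vanishing theorem of \cite{BMS}; see Example \ref{ex:classical}.

Our substitute for the Cohen--Macaulay property is topological. Let $B$ be a Borel subgroup and let $\NN^+$ be the union of the spaces $V_{\lambda>0}$ for $\lambda$ dominant. This is a $B$-stable arrangement of coordinate subspaces, and $\NN=G\cdot\NN^+$. The main new ingredient is the following (Theorem \ref{thm:acyclic}).

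\begin{mainthm}\label{thm:D}
Every fiber of $G\times^B\NN^+\to\NN$ has the \'etale $\F_p$-cohomology of a point.
\end{mainthm}

The proof adapts the optimal cocharacters of Kempf \cite{Kempf} and Hesselink \cite{Hesselink}, and their characterization through Levi subgroups due to Kirwan \cite{Kirwan} and Ness \cite{Ness}. In characteristic zero, Van den Bergh \cite{VdB} earlier analyzed $H^*_\NN(S)$ by means of homogeneous vector bundles with fibers $V_{\lambda>0}$.

For several families we get a complete answer (Theorems \ref{thm:SL2}, \ref{thm:matrices} and \ref{thm:large.p}).

\begin{mainthm}\label{thm:E}
\leavevmode
\begin{enumerate}
\item If $G=\SL_2$, then $S$ is solid over $R$ if and only if $\codim\NN=d$. For binary forms, this happens exactly in degree at most $4$.
\item For $\GL_t$ acting by conjugation on $m$-tuples of $t\times t$ matrices, $R$ is a direct summand of $S$ if $t=1$, $m=1$ or $t=m=2$. Otherwise $S$ is not solid over $R$.
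\item Let $G$ be split over $\Z$ and let $V$ be a $G$-lattice whose nonzero weights are multiples of roots. For $p\gg0$, $S$ is solid over $R$ if and only if $\codim\NN=d$.
\end{enumerate}
\end{mainthm}

We collect the facts we need on solid algebras, Frobenius and weights in \S\ref{sec:Back}. Theorem \ref{thm:D} is proved in \S\ref{sec:Borel}, and Theorems \ref{thm:C} and \ref{thm:A} in \S\ref{sec:LocCoh}. In \S\ref{sec:Reduction} we prove Theorem \ref{thm:B} and sharpen Theorem \ref{thm:C} for large $p$. The examples are in \S\ref{sec:Examples}.

\section{Background}\label{sec:Back}

Varieties are reduced but may be reducible, and their points are closed points. We write $H^i_Y(S)$ for local cohomology with supports in a closed set $Y\subset V$, and $\lie m$ for the ideal of the origin.

\subsection{Split and solid extensions}

We quote the following from \cite[Theorem 2.1]{HJPS}; part (2) is the graded form of a result of Hochster \cite{Hochster}.

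\begin{proposition}\label{prop:solid}
\leavevmode
\begin{enumerate}
\item $R$ is a direct summand of $S$ if and only if it is a pure subring. In this case $S$ is solid over $R$.
\item $S$ is solid over $R$ if and only if $H^d_\NN(S)\neq0$.
\item If $R$ is a polynomial ring and $S$ is solid over $R$, then $R$ is a direct summand.
\end{enumerate}
\end{proposition}

For a disconnected group, $\NN$ and $d$ depend only on the identity component. So nothing is lost for solidity by taking $G$ connected. We also need one half of (2) for other fibers of the quotient map.

\begin{lemma}\label{lem:any.fiber}
Let $A\subset S$ be a finitely generated subalgebra of dimension $d$ with $\Hom_A(S,A)\neq0$. Then $H^d_{\lie q}(S)\neq0$ for every maximal ideal $\lie q$ of $A$.
\end{lemma}

\begin{proof}
The $A$-module $S$ maps onto a nonzero ideal $J$. The functor $H^d_{\lie q}$ is right exact on $A$-modules, and $H^d_{\lie q}(J)\neq0$ by Grothendieck's nonvanishing theorem.
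\end{proof}

Suppose that $G$ is semisimple. Since $S$ is factorial and $G$ has no nontrivial characters, $k(V)^G$ is the fraction field of $R$. Rosenlicht's theorem then gives
\begin{equation}\label{eq:dim}
d=n-\max_{v\in V}\dim Gv\geq n-\dim G.
\end{equation}

\subsection{Frobenius and Lyubeznik's criterion}

We denote by $F$ the action of Frobenius on coherent and local cohomology. It is \emph{nilpotent} if some power of it is zero.

\begin{theorem}[{\cite[Theorem 1.1]{Lyubeznik}}]\label{thm:Lyubeznik}
Let $Y\subset V$ be a closed cone. Then $H^{n-i}_Y(S)=0$ if and only if $F$ is nilpotent on $H^i_{\lie m}(k[Y])$.
\end{theorem}

Lyubeznik states this for regular local rings. The version above follows because the graded module $H^{n-i}_Y(S)$ vanishes if its localization at $\lie m$ does.

\begin{definition}
A projective variety $Z$ is \emph{acyclic} if the \'etale cohomology $H^i(Z,\F_p)$ is $\F_p$ for $i=0$ and zero for $i>0$.
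\end{definition}

Flag varieties are acyclic by the Artin--Schreier sequence, since their structure sheaves have no higher cohomology. We will use proper base change, constructibility of proper direct images, and cohomology with compact supports. All of these are valid for $p$-torsion sheaves \cite[Exp.\ XII, XIV, XVII]{SGA4}. In particular, if $Z'\subset Z$ are both acyclic, then $H^*_c(Z\setminus Z',\F_p)=0$.

The next lemma is a special case of the Riemann--Hilbert correspondence in characteristic $p$ \cite{BL}. We include a direct argument.

\begin{lemma}\label{lem:nilpotent}
Let $f\colon X\to Y$ be a projective morphism onto an affine variety, with acyclic fibers. Then $F$ is nilpotent on $H^0(X,\OO_X)/k[Y]$ and on $H^j(X,\OO_X)$ for $j>0$.
\end{lemma}

\begin{proof}
Proper base change and constructibility give $Rf_*\F_p=\F_p$. Let $M$ be one of the finite $k[Y]$-modules in the statement. By the Artin--Schreier sequences of $X$ and $Y$, the map $F-1$ is bijective on the \'etale sheaf associated to $M$. The elements killed by a power of $F$ form a submodule $M_0$, on which $F$ is nilpotent by finite generation. Replacing $M$ by $M/M_0$, we may assume that $F$ is injective, and we have to show that $M=0$.

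If $a^pM=0$, then $F(aM)=0$ and so $aM=0$. Thus the annihilator of $M$ is a radical ideal. Suppose that $M\neq0$ and let $\lie p$ be a minimal prime of its support, with residue field $K$. Then $M_{\lie p}$ is a nonzero finite dimensional $K$-vector space on which $F$ is injective. The \'etale stalk at $\lie p$ is $M_{\lie p}\otimes_KK^{\mathrm{sep}}$. In it, the spans of the images of the powers of $F$ stabilize at a nonzero subspace, on which the linearization of $F$ is bijective. Such a space is spanned by $F$-fixed vectors \cite[Proposition 4.1.1]{Katz}. This contradicts the injectivity of $F-1$.
\end{proof}

\subsection{Weights and the null cone}

Fix a maximal torus $T\subset B$, and call the roots of $B$ positive. Give $\lie a=X_*(T)\otimes\R$ a rational inner product that is invariant under the Weyl group. Let $C\subset\lie a$ be the closed dominant cone, and let $C^\circ$ be the set where all positive roots are strictly positive. For a torus, $C^\circ=\lie a$.

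For $\lambda\in\lie a$, let $V_{\lambda>0}$, $V_{\lambda\geq1}$, etc.\ be the sum of the weight spaces $V_\mu$ for which $\langle\mu,\lambda\rangle$ satisfies the indicated condition. For $\lambda\in C$, let $P_\lambda\supset B$ be the parabolic subgroup whose roots are those that are nonnegative on $\lambda$. It preserves $V_{\lambda>0}$ and $V_{\lambda\geq1}$, and its unipotent radical acts trivially on $V_{\lambda\geq1}/V_{\lambda>1}$. We have
\[
\NN^+=\bigcup_{\lambda\in C}V_{\lambda>0}=\bigcup_{\lambda\in C^\circ}V_{\lambda>0},
\]
because a small perturbation of $\lambda$ can only enlarge $V_{\lambda>0}$. For the same reason rational $\lambda$ suffice, and the Hilbert--Mumford criterion says that $\NN=G\cdot\NN^+$. We write $\NN(V)$ and $\NN^+(V)$ when the module has to be specified.

\section{The Borel subgroups destabilizing a vector}\label{sec:Borel}

Let
\[
X=\{(gB,x)\in G/B\times V\mid g\inv x\in\NN^+\}\simeq G\times^B\NN^+,
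\]
and let $f\colon X\to\NN$ be the projection. For $x\in V$ put $Z_x=\{gB\mid g\inv x\in\NN^+\}$. This is the fiber of $f$ if $x\in\NN$, and it is empty otherwise.

\subsection{Optimal cocharacters for a Borel subgroup}

For $0\neq y\in\NN^+$, the set
\[
K(y)=\{\nu\in C\mid y\in V_{\nu\geq1}\}
\]
is a nonempty rational convex polyhedron that does not contain $0$. Let $\lambda(y)$ be its unique point of least norm, which is rational. Since the spaces $V_{\nu\geq1}$ are $B$-stable, $\lambda(by)=\lambda(y)$ for $b\in B$. Since $K(y)$ depends only on the weights occurring in $y$, the function $\lambda(y)$ takes finitely many values.

Now let $\lambda\in C$ be rational and nonzero, and let $L\supset T$ be the Levi subgroup of $P_\lambda$. Let $T'\subset T$ be the subtorus with real cocharacter space $\lambda^\perp$. The coroots of $L$ lie in $\lambda^\perp$. Hence $T'$ and the derived group of $L$ generate a connected reductive group $L'$ with maximal torus $T'$, and $\Rank L'=\Rank G-1$. It has the Borel subgroup $B'=B\cap L'$, and $L'/B'\simeq P_\lambda/B$. We regard $V_1=V_{\lambda=1}$ as an $L'$-module, and write $y_1$ for the component in $V_1$ of $y\in V_{\lambda\geq1}$.

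\begin{lemma}\label{lem:optimal}
Let $0\neq y\in V_{\lambda\geq1}$.
\begin{enumerate}
\item $\lambda(y)\neq\lambda$ if and only if $y_1\in\NN^+(V_1)$.
\item If $y_1\notin\NN(V_1)$, then $\lambda$ is the point of least norm in $\{\nu\in\lie a\mid y\in V_{\nu\geq1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\lambda(y)\neq\lambda$ if and only if there are $\nu\in\lambda^\perp$ and $c>0$ such that $\lambda+s(\nu-c\lambda)\in K(y)$ for small $s>0$. Only the inequalities defining $K(y)$ that are equalities at $\lambda$ restrict this direction. They say that $\langle\alpha,\nu\rangle\geq0$ for the positive roots $\alpha$ of $L$, and that $\langle\mu,\nu\rangle\geq c$ for the weights $\mu$ occurring in $y_1$. Such $\nu$ and $c$ exist exactly when $y_1\in\NN^+(V_1)$, which proves (1).

If the conclusion of (2) fails, the same argument without the roots gives $\nu\in\lambda^\perp$ that is positive on all weights of $y_1$. Then $y_1$ is unstable for $T'$, hence for $L'$.
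\end{proof}

\subsection{Acyclicity}

\begin{theorem}\label{thm:acyclic}
The variety $Z_x$ is acyclic for every $x\in\NN$.
\end{theorem}

\begin{proof}
We use induction on the rank of $G$. If $x=0$, then $Z_x=G/B$ is acyclic. This covers rank zero, so assume that $x\neq0$.

List the values of $\lambda(y)$ as $\lambda_1,\dots,\lambda_m$, in order of nondecreasing norm, and put
\[
Z_i=\{gB\in Z_x\mid\lambda(g\inv x)=\lambda_i\},\qquad
D_i=\{gB\mid g\inv x\in V_{\lambda_i\geq1}\}.
\]
The set $D_i$ is closed. By uniqueness of the point of least norm, $Z_i\subset D_i\subset Z_1\cup\dots\cup Z_i$. Hence $Z_1\cup\dots\cup Z_i=D_1\cup\dots\cup D_i$ is closed for every $i$.

Consider the projection $q_i\colon Z_i\to G/P_{\lambda_i}$. Fix a point $gP_{\lambda_i}$, put $y=g\inv x$, and form $L'$ and $V_1$ for $\lambda=\lambda_i$. The fiber of $q_i$ over this point is empty unless $y\in V_{\lambda\geq1}$. In that case, Lemma \ref{lem:optimal}(1) identifies it with
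\[
\{lB'\in L'/B'\mid l\inv y_1\notin\NN^+(V_1)\}=(L'/B')\setminus Z_{y_1},
\]
where $Z_{y_1}$ is formed for the $L'$-module $V_1$. If $y_1\in\NN(V_1)$, then $Z_{y_1}$ is acyclic by induction, so the fiber has no cohomology with compact supports. If $y_1\notin\NN(V_1)$, then the fiber is the whole flag variety $L'/B'$. In this last case we call the pair $(\lambda_i,gP_{\lambda_i})$ \emph{critical}. This condition does not depend on the representative $g$, since it says that the fiber of $q_i$ is all of $gP_{\lambda_i}/B$.

We claim that there is exactly one critical pair. For the least $i$ with $Z_i\neq\emptyset$ we have $Z_i=D_i$, which is a union of fibers of $G/B\to G/P_{\lambda_i}$. So a critical pair exists. Let $(\lambda,gP_\lambda)$ and $(\lambda',g'P_{\lambda'})$ be two of them. By the Bruhat decomposition, we can choose the representatives so that $g'=gw$ with $w\in N_G(T)$. Then $g\inv x=w(g')\inv x$, and Lemma \ref{lem:optimal}(2) gives $\lambda=w\lambda'$. Both cocharacters are dominant, so $\lambda=\lambda'$ and $w\in P_\lambda$. This proves the claim.

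The constructible complexes $R(q_i)_!\F_p$ therefore have zero stalks at all points, except for one index $i$ and one point, where the stalk is $\F_p$ in degree zero. So $H^*_c(Z_i,\F_p)$ is $\F_p$ in degree zero for this index, and vanishes for all others. The long exact sequences of the filtration of $Z_x$ now show that $Z_x$ is acyclic.
\end{proof}

Let $E=G/B\times\{0\}$, the fiber of $f$ over the origin.

\begin{corollary}\label{cor:criterion}
We have $H^{n-i}_\NN(S)=0$ if and only if $F$ is nilpotent on $H^i_E(X,\OO_X)$. In particular, this holds if $H^i_E(X,\OO_X)=0$.
\end{corollary}

\begin{proof}
The spectral sequence $H^a_{\lie m}(H^b(X,\OO_X))\Rightarrow H^{a+b}_E(X,\OO_X)$ is compatible with $F$. By Theorem \ref{thm:acyclic} and Lemma \ref{lem:nilpotent}, $F$ is nilpotent on its terms with $b>0$, and on the local cohomology of $H^0(X,\OO_X)/k[\NN]$. So $F$ is nilpotent on the kernel and cokernel of $H^i_{\lie m}(k[\NN])\to H^i_E(X,\OO_X)$. Now apply Theorem \ref{thm:Lyubeznik}.
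\end{proof}

\section{Local cohomology along the null cone}\label{sec:LocCoh}

\subsection{A resolution by vector bundles}

Divide $C^\circ$ into \emph{cells} according to the signs (positive, zero or negative) of the weights of $V$. A cell $\sigma$ is a relatively open convex polyhedral cone. Its codimension $e(\sigma)$ equals $e(\lambda)$ for $\lambda\in\sigma$, and $V_\sigma=V_{\lambda>0}$ does not depend on $\lambda\in\sigma$. Let $X_\sigma=G\times^BV_\sigma\subset X$.

If a cell $\tau$ lies in the closure of $\sigma$, then $V_\tau\subset V_\sigma$. Orient the cells, giving the open ones a common orientation. The restriction maps, multiplied by the incidence numbers of the cells, give a sequence
\begin{equation}\label{eq:resolution}
0\to\OO_X\to\bigoplus_{e(\sigma)=0}\OO_{X_\sigma}\to\bigoplus_{e(\sigma)=1}\OO_{X_\sigma}\to\cdots.
\end{equation}

\begin{lemma}\label{lem:resolution}
The sequence \eqref{eq:resolution} is exact.
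\end{lemma}

\begin{proof}
Since $G\to G/B$ is locally trivial, it suffices to treat the corresponding sequence of the $B$-modules $k[\NN^+]$ and $k[V_\sigma]$. Choose a basis of $V$ consisting of vectors of weights $\mu_1,\dots,\mu_n$. The sequence is graded by the monomials in the dual basis. Let $u$ be a monomial, let $J$ be the set of indices of the variables dividing it, and put
\[
\Omega=\{\lambda\in C^\circ\mid\langle\mu_j,\lambda\rangle>0\text{ for all }j\in J\}.
\]
This is an open convex union of cells. The monomial $u$ is nonzero on $V_\sigma$ exactly when $\sigma\subset\Omega$, and it is nonzero on $\NN^+$ exactly when $\Omega\neq\emptyset$. So, apart from its first term, the $u$-component of the sequence is the cellular complex computing the Borel--Moore homology of $\Omega$ with coefficients in $k$. If $\Omega\neq\emptyset$, this homology is spanned by the sum of the open cells, which is the image of $u\in k[\NN^+]$.
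\end{proof}

\begin{lemma}\label{lem:bundle}
Let $W\subset V$ be a $B$-stable subspace of dimension $w$. Let $\WW$ be the associated vector bundle on $G/B$, with total space $Y=G\times^BW$. Then
\begin{equation}\label{eq:bundle}
H^i_E(Y,\OO_Y)=\bigoplus_{a\geq0}H^{i-w}\big(G/B,(\Sym^a\WW^*)^*\otimes\det\WW\big).
\end{equation}
This vanishes for $i<w$. If $W$ is not $G$-stable, it also vanishes for $i=w$.
\end{lemma}

\begin{proof}
The local cohomology sheaves of $\OO_Y$ along the zero section $E$ vanish except in degree $w$, where we get $\bigoplus_a(\Sym^a\WW^*)^*\otimes\det\WW$. This gives \eqref{eq:bundle} and the vanishing for $i<w$.

As $\WW$ is a subbundle of a trivial bundle, so is $(\Sym^a\WW^*)^*$. For $i=w$ it is therefore enough to show that $\det\WW$ has no nonzero sections. If $W$ is not $G$-stable, the map $gB\mapsto gW$ to the Grassmannian is not constant. Then $\det\WW^*$ is globally generated and nontrivial, so its dual has no nonzero sections.
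\end{proof}

\subsection{The vanishing theorem}

Recall the function $\beta$ of \eqref{eq:beta}.

\begin{theorem}\label{thm:bound}
\leavevmode
\begin{enumerate}
\item $H^{n-i}_\NN(S)=0$ for $i<\min_{\lambda\in C^\circ}\beta(\lambda)$.
\item If $\NN^+$ is a linear subspace that is not $G$-stable, then $H^{n-i}_\NN(S)=0$ for $i\leq\dim\NN^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Lemma \ref{lem:bundle} gives $H^{i-e(\sigma)}_E(X_\sigma,\OO_{X_\sigma})=0$ for every cell $\sigma$. Hence $H^i_E(X,\OO_X)=0$ by Lemma \ref{lem:resolution}. In case (2), Lemma \ref{lem:bundle} applies to $X$ itself. In both cases we conclude by Corollary \ref{cor:criterion}.
\end{proof}

\begin{corollary}\label{cor:semisimple}
Let $G\neq\{1\}$ be semisimple. Suppose that
\[
\dim V_{\lambda>0}+e(\lambda)\geq\dim G\quad\text{for all }\lambda\in C^\circ.
\]
Then $H^d_\NN(S)=0$ and $S$ is not solid over $R$. The hypothesis holds if $V$ has at least $\dim G$ nonzero dominant weights.
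\end{corollary}

\begin{proof}
Since $e(\lambda)\leq\Rank G<\dim G$, the space $V_{\lambda>0}$ is nonzero. The sum of its weights is then nonzero, so it is not a $G$-module. Hence $\beta(\lambda)>\dim G\geq n-d$ by \eqref{eq:dim}, and we apply Theorem \ref{thm:bound}(1) and Proposition \ref{prop:solid}. Finally, a nonzero dominant weight is a nonnegative combination of simple roots, so it is positive on $C^\circ$.
\end{proof}

\section{Reduction modulo $p$}\label{sec:Reduction}

In this section $G$ is a split reductive group over $\Z$ and $V$ is a $G$-lattice, that is, a $G$-module which is free of finite rank over $\Z$. The symbols $S$, $R$ and $\NN$ refer to the base change to $k$. Put $S_\Z=\Z[V]$ and $R_\Z=S_\Z^G$. The ring $R_\Z$ is finitely generated \cite{Seshadri}. Since $S_\Z/R_\Z$ is torsion free, $R_\Z\otimes k$ is a subring of $R$, and every element of $R$ has a power in this subring \cite{Seshadri,FvdK}. Hence $R$ is finite over $R_\Z\otimes k$, and $d$ does not depend on $p$. Moreover, the ideal $I\subset S_\Z$ generated by the invariants of positive degree has zero set $\NN$ in every characteristic.

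\subsection{All primes}

Part (3) below is an analogue of the result of Lyubeznik, Singh and Walther \cite{LSW} on determinantal ideals.

\begin{theorem}\label{thm:integral}
Let $G\neq\{1\}$ be semisimple and suppose that $V$ has more than $\dim G$ nonzero dominant weights. Then the following hold.
\begin{enumerate}
\item For every $p$, the ring $S$ is not solid over $R$.
\item If $\phi\colon S_\Z\otimes\Q\to R_\Z\otimes\Q$ is $R_\Z$-linear and $p^a\phi(S_\Z)\subset R_\Z\otimes\Z_{(p)}$ for some prime $p$ and integer $a$, then $\phi=0$.
\item $H^d_I(S_\Z)$ is a nonzero $\Q$-vector space.
\end{enumerate}
Among the $G_\C$-modules without trivial summands, the hypothesis fails for only finitely many isomorphism classes.
\end{theorem}

\begin{proof}
Part (1) is Corollary \ref{cor:semisimple}. In (2), suppose that $\phi\neq0$ and take the least possible $a\in\Z$. Then $p^a\phi$ reduces to a nonzero $A$-linear map $S\to A$, where $A=R_\Z\otimes k$. By Lemma \ref{lem:any.fiber}, $H^d_\NN(S)\neq0$, which contradicts (1).

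For (3), the proof of Corollary \ref{cor:semisimple} now gives $\beta\geq\dim G+2$. So $H^{d-1}_I$ and $H^d_I$ both vanish on $S_\Z/pS_\Z$, and every prime acts bijectively on $H^d_I(S_\Z)$. This module is nonzero because the invariants split off over $\Q$.

For the last statement, each nontrivial irreducible summand contributes a nonzero dominant weight. A summand of highest weight $\mu$ has more than $\langle\mu,\alpha^\vee\rangle$ distinct weights for each simple root $\alpha$, and each of them is conjugate to a dominant weight. So a bound on the number of nonzero dominant weights bounds both the number of summands and their highest weights.
\end{proof}

\subsection{Large primes}

For a cell $\sigma$, let $y(\sigma)$ be the dimension of $G\cdot V_\sigma$ over $\C$. This is also its dimension over $k$ when $p\gg0$.

\begin{theorem}\label{thm:large.p}
For given $G$ and $V$, the following hold for all sufficiently large $p$.
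\begin{enumerate}
\item $H^{n-i}_\NN(S)=0$ for $i<\min_\sigma(y(\sigma)+e(\sigma))$.
\item Suppose that $\NN^+$ is a linear subspace, as it is when all nonzero weights of $V$ are multiples of roots. Then $H^j_\NN(S)\neq0$ only for $j=\codim\NN$. Hence $S$ is solid over $R$ if and only if $\codim\NN=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The scheme $X_\sigma$ is smooth over $\Z$, say of relative dimension $s$, and it is projective over $V$. Let $\omega$ be its relative canonical sheaf. Koll\'ar's theorem \cite[Theorem 2.1]{Kollar} says that, for a projective morphism from a smooth complex variety, the higher direct images of the canonical sheaf vanish above the dimension of the generic fiber over the image. So for $j>s-y(\sigma)$, the finite $S_\Z$-module $H^j(X_\sigma,\omega)$ is killed by a nonzero integer. For $p\gg0$ it follows that $H^j(X_\sigma\otimes k,\omega)=0$ for all $j>s-y(\sigma)$.

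We now work over $k$. The sheaf $\omega$ is the pullback of $\omega_{G/B}\otimes\det\WW^*$, where $W=V_\sigma$. By Serre duality on $G/B$, the space \eqref{eq:bundle} is the graded dual of $H^{s-i}(X_\sigma,\omega)$. Hence
\[
H^i_E(X_\sigma,\OO_{X_\sigma})=0\quad\text{for }i<y(\sigma).
\]
Part (1) follows from Lemma \ref{lem:resolution} and Corollary \ref{cor:criterion}.

If the nonzero weights are multiples of roots, then $C^\circ$ is a single cell and $\NN^+$ is linear. Whenever $\NN^+$ is linear, we have $X=X_\sigma$ and $\dim\NN=y(\sigma)$ for some $\sigma$. Corollary \ref{cor:criterion} then gives $H^j_\NN(S)=0$ for $j>\codim\NN$. Since $S$ is regular, its first nonzero local cohomology is in degree $\codim\NN$. The last statement follows from Proposition \ref{prop:solid}(2).
\end{proof}

\section{Classical groups, binary forms and matrices}\label{sec:Examples}

\begin{example}\label{ex:classical}
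Let $G$ be $\GL_t$ or $\SL_t$ with $t\geq2$, acting on more than $t$ vectors and more than $t$ covectors. Here $n-d=\dim G\leq t^2$. A regular $\lambda$ has at most one zero entry. If it has none, then $\dim V_{\lambda>0}\geq t(t+1)$. If it has one, then $\dim V_{\lambda>0}\geq(t-1)(t+1)$, $e(\lambda)=1$, and $V_{\lambda>0}$ is not $G$-stable. So $\beta>t^2$ and $H^d_\NN(S)=0$.

For $\SL_t$ acting on $m>t$ vectors, $\NN^+$ is linear of dimension $m(t-1)\geq\dim G$, and Theorem \ref{thm:bound}(2) gives the same conclusion. These are the non-split cases of \cite[Theorem 1.1(a),(d)]{HJPS} and the vanishing theorem of \cite[\S4]{BMS}.
\end{example}

\begin{example}\label{ex:adjoint}
Let $G$ be simple with $u$ positive roots, and let $V=\lie g^{\oplus m}$. Then $\dim V_{\lambda>0}=mu$ and $\dim G=2u+\Rank G\leq3u$. So for $m\geq3$, the ring $S$ is not solid over $R$ in any positive characteristic. For $m=2$ and $p\gg0$ we have $\dim\NN=3u$, because a regular nilpotent element lies in a unique Borel subalgebra. By Theorem \ref{thm:large.p}(2) and \eqref{eq:dim}, $S$ is then not solid if $\Rank G>1$.
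\end{example}

\begin{theorem}\label{thm:SL2}
Let $G=\SL_2$ and let $V$ have $w\geq1$ positive weights. Then $\dim\NN=w+1$, and $H^j_\NN(S)\neq0$ only for $j=\codim\NN$. The following are equivalent.
\begin{enumerate}
\item $S$ is solid over $R$.
\item $\codim\NN=d$.
\item Some orbit in $V$ has dimension $w+1$.
\end{enumerate}
For binary forms of degree $m\geq1$, these hold if and only if $m\leq4$.
\end{theorem}

\begin{proof}
The set $\NN^+$ is linear of dimension $w$ and is not $G$-stable. So $\codim\NN\geq n-w-1$, while $H^j_\NN(S)=0$ for $j>n-w-1$ by Theorem \ref{thm:bound}(2). The first nonzero local cohomology is in degree $\codim\NN$. This gives the first assertion and the equivalence of (1) and (2). Since $d\geq\codim\NN$ always holds, (2) and (3) are equivalent by \eqref{eq:dim}.

For binary forms $w=\lceil m/2\rceil$, so (3) fails for $m\geq5$. For $m\leq4$, a form with distinct roots has an orbit of dimension $w+1$.
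\end{proof}

If $w=0$, then $V$ is trivial and (1) and (2) both hold. This completes the proof of Theorem \ref{thm:E}(1).

\begin{theorem}\label{thm:matrices}
Let $G=\GL_t$ act by conjugation on $V=M_t(k)^{\oplus m}$. If $t=1$, $m=1$ or $t=m=2$, then $R$ is a direct summand of $S$. In all other cases $S$ is not solid over $R$.
\end{theorem}

\begin{proof}
For $t=1$ we have $R=S$. For $m=1$, restriction to the companion matrices is a retraction. For $t=m=2$, the ring $S$ is solid by Theorem \ref{thm:SL2}, since $w=2$ and an irreducible pair has an orbit of dimension $3$. In this case $R$ is a polynomial ring in three traces and two determinants \cite{DKZ}, so Proposition \ref{prop:solid}(3) applies.

The action factors through $\PGL_t$. For $m\geq3$ and $t\geq2$ we have $\dim V_{\lambda>0}=m\binom t2\geq t^2-1$, and Corollary \ref{cor:semisimple} applies.

There remains the case $m=2$, $t\geq3$, in which $d\geq t^2+1$. Here we use a different fiber of the quotient map. Let $a=\operatorname{diag}(0,0,a_3,\dots,a_t)$ with the $a_i$ distinct and nonzero, and let $Y$ be the fiber through $(a,0)$. Two pairs lie in the same fiber exactly when they have isomorphic semisimplifications \cite{Artin}. So $Y$ consists of the simultaneously triangularizable pairs whose first matrix has the eigenvalues of $a$, with the same multiplicities, and whose second matrix is nilpotent. By Lemma \ref{lem:any.fiber}, it suffices to show that $H^j_Y(S)=0$ for $j>t^2$.

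Let $L=\GL_2\times\GL_1^{t-2}$ be the centralizer of $a$, let $\lie l$ be its Lie algebra, and consider the $L$-module $W=\lie l\oplus M_t(k)$. Let $W^\circ$ be the open set of $(A,A')\in W$ such that the diagonal blocks of $a+A$ have disjoint spectra, and no block has the eigenvalue that $a$ has on a different block. The map
\[
\phi\colon G\times W^\circ\to V,\qquad(g,A,A')\mapsto g\cdot(a+A,A'),
\]
is smooth, because $\operatorname{ad}(a+A)$ is invertible on the off-diagonal blocks. We claim that
\begin{equation}\label{eq:slice}
\phi\inv(Y)=G\times\NN(W)\quad\text{and}\quad Y\subset\phi(G\times W^\circ).
\end{equation}
If $(A,A')\in\NN(W)$, then $A$ is nilpotent, so $(A,A')\in W^\circ$. Moreover, $(a,0)$ lies in the closure of $L\cdot(a+A,A')$, so $(a+A,A')\in Y$. Conversely, let $(A,A')\in W^\circ$ and $(a+A,A')\in Y$. Then $A$ is nilpotent and $a$ is the semisimple part of $a+A$. A complete flag preserved by $a+A$ and $A'$ is therefore preserved by $a$, and so it is defined by a cocharacter of $L$. Both $A$ and $A'$ are strictly triangular for this flag, so $(A,A')\in\NN(W)$. The second part of \eqref{eq:slice} follows from the Jordan decomposition of the first matrix.

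By \eqref{eq:slice} and flat base change, it is enough to show that $H^j_{\NN(W)}(k[W])=0$ for $j>t^2$. Let $\lambda$ be regular dominant for $L$, so that its first entry exceeds its second. Suppose that its entries take $s\geq2$ distinct values, with multiplicities $t_1,\dots,t_s$. Then
\[
e(\lambda)=t-s,\qquad\dim W_{\lambda>0}=1+\sum_{i<j}t_it_j\geq1+s,
\]
where the inequality uses $t\geq3$ when $s=2$. The space $W_{\lambda>0}$ meets $\lie l$ in a single root space, so it is not $L$-stable. Hence $\beta(\lambda)\geq t+2$. Since $\dim W=t^2+t+2$, Theorem \ref{thm:bound}(1) gives the required vanishing.
\end{proof}

\end{document}
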